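\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf\Large A density P\'osa--Seymour theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_\ell^{r-1}$ denote the $(r-1)$-st power of the path on $\ell$ vertices. For every $r\ge3$, we determine the Tur\'an number $\ex(n,P_\ell^{r-1})$ up to $o(n^2)$ in the whole range $r\le\ell\le n$, and we do the same for powers of cycles. This extends the Erd\H{o}s--Gallai Theorem on paths and gives an edge density version of the P\'osa--Seymour Theorem. There is always an asymptotically extremal graph that is the join of an $(r-2)$-partite graph and a disjoint union of cliques. The threshold function has infinitely many quadratic pieces on the interval $\ell\le n/2$ and finitely many on the interval $\ell\ge n/2$.

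We also prove a density version of the Bandwidth Theorem. In particular, edge density $1-1/r+o(1)$ forces every $r$-colorable graph of bounded degree and sublinear bandwidth on $n/2$ vertices, and the constant $1/2$ is best possible.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
For a graph $G$, the symbols $v(G)$, $|G|$ and $\delta(G)$ stand for its number of vertices, number of edges and minimum degree. The \textbf{$k$-th power} $G^k$ joins two vertices whenever their distance in $G$ is at most $k$. We write $P_\ell$ and $C_\ell$ for the path and the cycle on $\ell$ vertices, and $T(n,k)$ for the balanced complete $k$-partite graph on $n$ vertices. A \textbf{$(\Delta,b)$-graph} is a graph of maximum degree at most $\Delta$ whose vertices are labeled $1,2,\ldots$ so that $|i-j|\le b$ for every edge $ij$. The least $b$ admitting such a labeling is the \textbf{bandwidth}. This paper concerns the following question.
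\begin{equation}\label{PROB}
\textit{When must an $n$-vertex graph contain a given sparse graph on $\alpha n$ vertices?}\tag{$\ast$}
\end{equation}

In terms of minimum degree, much is known. The theorems of Corr\'adi--Hajnal~\cite{CH} and Hajnal--Szemer\'edi~\cite{HS} answer~\eqref{PROB} for disjoint copies of $K_r$. P\'osa and Seymour conjectured that the degree which forces a $K_r$-factor also allows the cliques to be linked into the power of a cycle.

\begin{theorem}[Koml\'os--S\'ark\"ozy--Szemer\'edi~\cite{KSS}]
Let $r\ge3$ and let $n$ be sufficiently large. Every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/r)n$ contains $C_n^{r-1}$.
\end{theorem}

The Bandwidth Theorem of B\"ottcher, Schacht and Taraz~\cite{BST} goes further: minimum degree $(1-1/r+o(1))n$ forces every $r$-colorable $(\Delta,o(n))$-graph on $n$ vertices. For shorter powers of paths, the minimum degree thresholds were found by Allen, B\"ottcher and Hladk\'y~\cite{ABH} for $r=3$ and by Hng~\cite{Hng} for larger $r$.

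In terms of edge density, \eqref{PROB} asks for the \textbf{Tur\'an number} $\ex(n,H)$, the largest size of an $n$-vertex graph with no copy of $H$. Erd\H{o}s and Gallai~\cite{EG} treated matchings and paths, and Faudree and Schelp~\cite{FS} made the result for paths exact. The theorem on matchings has been extended to disjoint copies of $K_3$ by Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP}, and asymptotically to $K_4$ by Hou, Hu, Liu and Zhang~\cite{HHLZ} and to complete bipartite graphs by Grosu and Hladk\'y~\cite{GH}. Hou, Hu, Li, Liu, Yang and Zhang~\cite{HHLLYZ} obtained results for degenerate hypergraphs in three intervals, as a step toward a general density theory of this kind.

For powers of paths, the results we know of concern the two ends of the range. Xiao, Katona, Xiao and Zamora~\cite{XKXZ} determined $\ex(n,P_5^2)$ and $\ex(n,P_6^2)$ and conjectured a bound for longer squared paths. Yuan~\cite{Yuan} solved the problem for fixed $\ell$ and large $n$. The case $\ell=n$ is covered by a theorem of Alon and Yuster~\cite{AY}. Here we solve the problem asymptotically for all $r$ and $\ell$.

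We begin with the constructions. Fix $r\ge3$, let $r\le\ell\le n$, and put $s:=\lfloor\ell/r\rfloor$. Writing $\sqcup$ for disjoint union and $\vee$ for the \textbf{join}, let
\begin{enumerate}[label=(\roman*)]
\item $G_1:=T(n-a,r-2)\vee(K_{2s-1}\sqcup\cdots\sqcup K_{2s-1}\sqcup K_{a'})$, where $0\le a'<2s-1$ and the cliques have $a$ vertices in total,
\item $G_2:=T(n-js+1,r-j)\vee K_{js-1}$, where $2\le j\le r-1$,
\item $G_3:=T((r-2)b,r-2)\vee(K_{n-(r-1)b}\sqcup K_b)$, provided that $b:=n-\ell+1\le n/r$.
\end{enumerate}
Joins of this form already appear in~\cite{ABH,Hng,XKXZ}, and $G_2$ appears in~\cite{ABHP,HHLZ}.

Let $U$ be the vertex set of the multipartite factor in one of these graphs. No copy of $K_{r-1}$ fits inside $U$, so a copy of $P_\ell^{r-1}$ must lie in $U\cup X$ for a single one of the cliques $X$. In $G_3$ this set has fewer than $\ell$ vertices. In $G_1$ and $G_2$, each $K_r$ in $U\cup X$ uses at least $2$ and at least $j$ vertices of $X$, respectively, so there is no room for $s$ disjoint copies. Hence all three graphs are $P_\ell^{r-1}$-free.

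For $\alpha\in(0,1]$, let $p:=2\alpha/r$ and let $k\ge1$ be the integer satisfying $(r-1)(k-1)+1<1/p\le(r-1)k+1$. Define
\begin{align*}
g_1(\alpha)&:=\begin{cases}
1-\frac{(1-kp)^2}{r-2}-k(k-1)p^2&\text{if }1/p\le(r-1)k,\\[2pt]
1-2kp+k\big((r-1)k+1\big)p^2&\text{otherwise,}\end{cases}\\
g_2(\alpha)&:=\max_{2\le j\le r-1}\left\{1-\frac{(1-j\alpha/r)^2}{r-j}\right\},\\
g_3(\alpha)&:=\begin{cases}1-2(1-\alpha)+r(1-\alpha)^2&\text{if }\alpha\ge1-1/r,\\0&\text{otherwise.}\end{cases}
\end{align*}
With $\alpha=\ell/n$ and suitable parameters, $G_i$ has $(g_i(\alpha)+o(1))n^2/2$ edges. For $G_1$, take $a\approx kpn$ in the first case and $n-a\approx(r-2)kpn$ in the second. Set $g_1(0):=1-\frac1{r-1}$ and
\[
\pi_r(\alpha):=\begin{cases}g_1(\alpha)&\text{if }\alpha\in[0,1/2],\\
\max\{g_1(\alpha),g_2(\alpha),g_3(\alpha)\}&\text{if }\alpha\in[1/2,1].\end{cases}
\]

\begin{proposition}\label{PROP:lower}
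For $3\le r\le\ell\le n$ we have $\ex(n,P_\ell^{r-1})\ge(\pi_r(\ell/n)-o(1))n^2/2$.
\end{proposition}

Our main result is that nothing does asymptotically better.

\begin{theorem}\label{THM:main}
Fix $r\ge3$. As $n\to\infty$, uniformly for $r\le\ell\le n$,
\[
\ex(n,P_\ell^{r-1})=\big(\pi_r(\ell/n)+o(1)\big)\frac{n^2}{2}.
\]
\end{theorem}

In each of the two intervals, the upper bound follows from an embedding theorem for a much larger class of graphs.

\subsection{The first interval}
For $\ell\le n/2$, the number of cliques in $G_1$ is unbounded as $\ell/n\to0$, and $\pi_r$ has infinitely many quadratic pieces.

\begin{theorem}\label{THM:first}
For all $r\ge3$, $\Delta\ge1$ and $\varepsilon>0$ there is $\xi>0$ such that the following holds for sufficiently large $n$ and all $\alpha\in[0,1/2]$. Every $n$-vertex graph $G$ with
\[
|G|\ge\big(g_1(\alpha)+\varepsilon\big)\frac{n^2}2
\]
contains every $(\Delta,\xi n)$-graph that has a proper $r$-coloring with all classes of size at most $\alpha n/r$.
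\end{theorem}

Section~\ref{SEC:first} contains the proof of Theorem~\ref{THM:first}.

\subsection{The second interval}
For $\ell\ge n/2$, no assumption on the sizes of the color classes is needed, and we obtain a density version of the Bandwidth Theorem.

\begin{theorem}\label{THM:second}
For all $r\ge3$, $\Delta\ge1$ and $\varepsilon>0$ there is $\xi>0$ such that the following holds for sufficiently large $n$ and all $\alpha\in[1/2,1]$. Every $n$-vertex graph $G$ with
\[
|G|\ge\big(\max\{g_1(\alpha),g_2(\alpha),g_3(\alpha)\}+\varepsilon\big)\frac{n^2}2
\]
contains every $r$-colorable $(\Delta,\xi n)$-graph on at most $\alpha n$ vertices. This remains true if one additional color may be used on the first $\xi n$ vertices.
\end{theorem}

For example, with $\alpha_0:=3(8+\sqrt2)/31\approx0.911$, the function $1-\pi_3(\alpha)$ equals $\frac43\alpha(1-\alpha)$ on $[\frac12,\frac34]$, equals $(1-\frac23\alpha)^2$ on $[\frac34,\alpha_0]$, and equals $(1-\alpha)(3\alpha-1)$ on $[\alpha_0,1]$.

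The case $\alpha=1/2$ says that replacing minimum degree by average degree in the Bandwidth Theorem costs a factor of two, whatever the chromatic number.

\begin{corollary}\label{CORO:half}
With $\xi$ and $n$ as in Theorem~\ref{THM:second}, every $n$-vertex graph with at least $(1-1/r+\varepsilon)n^2/2$ edges contains every $r$-colorable $(\Delta,\xi n)$-graph on at most $n/2$ vertices.
\end{corollary}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The constant $1/2$ is optimal, since $\pi_r(\alpha)>1-1/r$ for $\alpha>1/2$.
\item The density $1-1/r$ is needed, for large $\Delta$, even if $n/2$ is replaced by $\alpha n$ with any fixed $\alpha>1/r$. Indeed, replace each vertex in one color class of $P_m^{r-1}$ by a large constant number of twins. The resulting graph has a unique $r$-coloring, one of whose classes contains nearly all vertices, so it does not embed into $T(n,r)$. In particular, the condition on color classes in Theorem~\ref{THM:first} cannot be dropped.
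\item Planar graphs of bounded degree are $4$-colorable and have sublinear bandwidth~\cite{BPTW}, and $P_\ell^3$ is planar. So for $\Delta\ge6$ and $\alpha\ge1/2$, the density threshold for containing all planar graphs with $\alpha n$ vertices and maximum degree at most $\Delta$ is $\pi_4(\alpha)$.
\end{itemize}

The additional color in Theorem~\ref{THM:second} lets us handle powers of cycles.

\begin{corollary}\label{CORO:cycle}
Fix $r\ge3$. As $n\to\infty$, uniformly for $r^2\le\ell\le n$,
\[
\frac{\ex(n,C_\ell^{r-1})}{n^2/2}=o(1)+\begin{cases}
1-1/r&\text{if }r\nmid\ell\text{ and }\ell\le n/2,\\
\pi_r(\ell/n)&\text{otherwise.}\end{cases}
\]
\end{corollary}

Theorem~\ref{THM:second} is proved first, in Section~\ref{SEC:second}, because the case $\alpha=1/2$ is used in the first interval. Theorem~\ref{THM:main} and Corollary~\ref{CORO:cycle} are deduced in Section~\ref{SUBSEC:deduce}.

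\section{Preliminaries}
From now on $r\ge3$ is fixed.

\begin{fact}\label{FACT:pi}
The function $\pi_r$ is continuous on $[0,1]$, with $\pi_r(1/2)=1-1/r$, $\pi_r(1)=1$, and $\pi_r(\alpha)>1-1/r$ for $\alpha>1/2$. For $\alpha\ge1/2$ and $p=2\alpha/r$,
\begin{equation}\label{equ:g1}
1-g_1(\alpha)=\min_{b\ge0}\left\{\frac{(1-p-b)^2}{r-2}+2pb\right\}.
\end{equation}
\end{fact}
\begin{proof}
The expressions defining $g_1$ agree at the ends of their intervals, and $kp\to1/(r-1)$ as $\alpha\to0$. So $g_1$ is continuous. For $\alpha\ge1/2$ we have $k=1$, and the minimum in~\eqref{equ:g1} is attained at $b=\max\{0,1-(r-1)p\}$. Its value is $2p-rp^2$ or $(1-p)^2/(r-2)$, as required. It equals $1/r$ at $\alpha=1/2$ and then strictly decreases. Finally, $g_2(1/2)\le1-1/r$ because $(r-j/2)^2\ge r(r-j)$, while $g_3(1-1/r)=1-1/r$ and $g_3(1)=1$.
\end{proof}

\subsection{Weighted graphs}
Let $G$ be a graph on $V$. For $z\in\mathbb R^V$ and $A\subset V$, write $z(A):=\sum_{v\in A}z_v$, and let $\one_A$ be the indicator vector of $A$. We say that $u$ \textbf{misses} $v$ if $uv$ is not an edge, so every vertex misses itself. Let $M$ be the matrix with $M_{uv}=1$ if $u$ misses $v$ and $M_{uv}=0$ otherwise. Put
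\[
Q(z):=z^{\mathsf T}Mz\qquad\text{and}\qquad\bar e(A,B):=\one_A^{\mathsf T}M\one_B.
\]
A \textbf{weighting} is a vector $x\in\mathbb R^V_{\ge0}$. For the weighting under discussion we write $\bar d:=Mx$, so $\bar d_v$ is the weight missed by $v$. The uniform weighting with $x(V)=1$ satisfies $1-Q(x)=2|G|/v(G)^2$.

Call two $r$-cliques adjacent if they share $r-1$ vertices. The connected classes of this relation are the \textbf{$K_r$-components} of $G$. A clique with at least $r-1$ vertices \textbf{belongs to} a $K_r$-component $\C$ if it contains, or is contained in, a member of $\C$. It belongs to at most one $K_r$-component.

A \textbf{fractional tiling} of $\C$ is a function $\theta\colon\C\to\mathbb R_{\ge0}$ with $\sum_T\theta_T\one_T\le x$. Let $\nu(\C,x)$ be the largest possible value of $\sum_T\theta_T$. A \textbf{cover} of $\C$ is a vector $c\in\mathbb R^V_{\ge0}$ with $c(T)\ge1$ for all $T\in\C$. We refer to $c_v$ as the \textbf{cost} of $v$. Linear programming duality gives the following; see~\cite{HHP} for its use in tiling problems.

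\begin{fact}\label{FACT:LP}
The number $\nu(\C,x)$ is the minimum of $\langle c,x\rangle$ over all covers $c$ of $\C$, and it is continuous in $x$. If $\theta$ and $c$ are optimal, then $c(T)=1$ whenever $\theta_T>0$, and $\sum_{T\ni v}\theta_T=x_v$ whenever $c_v>0$.
\end{fact}

\subsection{Embeddings}
The next lemma reduces both theorems to finding a $K_r$-component with a large fractional tiling. This reduction is standard. It goes back to the connected matchings of \L uczak~\cite{Luc}; for cliques see~\cite{ABH,BST,LS}. The last step is the greedy embedding of~\cite{CRST}.

\begin{lemma}\label{LEMMA:embed}
For all $\Delta\ge1$ and $\varepsilon,\gamma\in(0,1)$ there is $\xi>0$ such that the following holds for large $n$. For every $n$-vertex graph $G$ there are a graph $R$ and a weighting $x$ of $R$ of total weight $1$, with $1-Q(x)\ge2|G|/n^2-\varepsilon$, that have the following property. Let $\alpha\ge0$ and let $\C$ be a $K_r$-component of $R$ with $\nu(\C,x)\ge(\alpha+\gamma)/r$. Then $G$ contains every $(\Delta,\xi n)$-graph $H$ such that either
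\begin{enumerate}[label=(\alph*)]
\item $H$ has a proper $r$-coloring with classes of size at most $\alpha n/r$, or
\item some $(r+1)$-clique belongs to $\C$, $v(H)\le\alpha n$, and $H$ has a proper coloring with colors $0,1,\ldots,r$ in which $0$ appears only on the first $\xi n$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d:=\varepsilon/4$ and choose $1/n\ll\xi\ll1/N\ll1/k_0\ll\eta\ll\varepsilon,\gamma,1/\Delta,1/r$. The Regularity Lemma (see~\cite{KS}) gives disjoint sets $V_1,\ldots,V_k\subset V(G)$, with $k\le k_0$, of common size $m\ge(1-\eta)n/k$, and a graph $R$ on $[k]$ with $2|R|/k^2\ge2|G|/n^2-\varepsilon$ whose edges are $\eta$-regular pairs of density at least $d$. Thus, if $ij\in R$ and $Y\subset V_j$ has size at least $\eta m$, then all but at most $\eta m$ vertices of $V_i$ have at least $d|Y|/2$ neighbors in $Y$. Let $x$ be uniform, and let $\theta$ be an optimal fractional tiling of $\C$. Note that $\alpha+\gamma\le r\,\nu(\C,x)\le1$.

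We first construct a homomorphism $\varphi\colon H\to R$ with $|\varphi^{-1}(i)|\le(1-\gamma/4)m$ for all $i$. An \emph{ordering} is a bijection from $[r]$ to a member of $\C$, and a \emph{step} changes an ordering in at most one position. Fix an ordering $f_0$, chosen inside the $(r+1)$-clique in case~(b). Every $T\in\C$ has an ordering $f_T$ that can be reached from $f_0$ by steps. In case~(b), the spare vertex of the $(r+1)$-clique allows us to transpose any two entries of $f_0$. Hence in that case all orderings of all members of $\C$ can be reached.

Cut $V(H)$ into consecutive blocks of $\lceil\xi n\rceil$ vertices, and group these into consecutive segments of $N$ blocks; the last block and the last segment may be shorter. Independently for each segment, choose $T\in\C$ with probability $\theta_T/\nu(\C,x)$. Give the segment the ordering $f_T$ in case~(a), and a uniformly random ordering of $T$ in case~(b). Assign this ordering to all blocks of the segment except the first $k^r+2$. Use these exceptional blocks to ensure that consecutive blocks differ by one step and that the first two blocks of $H$ receive $f_0$.

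Map a vertex of color $a\in[r]$ in a block with ordering $f$ to $f(a)$, and map vertices of color $0$ to the spare vertex. Each edge of $H$ lies within two consecutive blocks, so this map $\varphi$ is a homomorphism. The expected number of vertices of nonexceptional blocks mapped to $i$ is at most
\[
\frac{\sum_{T\ni i}\theta_T}{\nu(\C,x)}\cdot\frac{\alpha n}{r}\le\frac{\alpha}{\alpha+\gamma}\cdot\frac nk\le(1-\gamma)\frac nk,
\]
and its variance is at most $2N\xi n^2$. The exceptional blocks contain at most $\gamma n/(4k)$ vertices. By Chebyshev's inequality, some outcome has $|\varphi^{-1}(i)|\le(1-\gamma/2)n/k\le(1-\gamma/4)m$ for every $i$.

Now embed the vertices of $H$ in order. When a vertex $u$ or one of its neighbors is about to be embedded for the first time, let $Y_u$ be the set of currently unused vertices of $V_{\varphi(u)}$. Then $|Y_u|\ge\gamma m/4$. To embed $u$, choose an unused vertex of $Y_u$ that has at least $d|Y_{u'}|/2$ neighbors in $Y_{u'}$ for each later neighbor $u'$ of $u$, and replace each such $Y_{u'}$ by this set of neighbors. All these sets keep size at least $(d/2)^\Delta\gamma m/4>(\Delta+1)\eta m$. At most $\xi n\le\eta m$ vertices have been used since $Y_u$ was created, and at most $\Delta\eta m$ vertices fail the degree requirement. So the choice is always possible.
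\end{proof}

\section{Proofs for theorems in the second interval}\label{SEC:second}
We show that above density $1-1/r$ there is a distinguished $K_r$-component, which does not change when the weights are varied continuously. We can then optimize the weights under a single constraint, namely that this component has a cheap cover.

\subsection{Preparations}
Let $\Sigma$ be the simplex of weightings of $G$ of total weight $1$, and let
\[
\Omega:=\{x\in\Sigma\colon Q(x)<1/r\}.
\]
For a clique $K$, let $u_K:=\one_K/|K|$. Since $Q(u_K)=1/|K|$, we have $u_K\in\Omega$ exactly when $|K|>r$. The following is the argument of Motzkin and Straus~\cite{MS}.

\begin{fact}\label{FACT:descent}
Let $x\in\Sigma$ have support $W$. There is a path of weightings supported in $W$, along which $Q$ does not increase, from $x$ to $u_K$ for some maximal clique $K$ of $G[W]$.
\end{fact}
\begin{proof}
If $u$ and $v$ are distinct and nonadjacent, then $Q$ changes linearly when weight is moved between them. So we can empty one of the two without increasing $Q$. Repeat this until the support lies in a maximal clique $K$ of $G[W]$. On weightings supported in $K$, the function $Q$ is convex and is minimized at $u_K$.
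\end{proof}

\begin{lemma}\label{LEMMA:pass}
If $K$ and $L$ are cliques such that $u_K$ and $u_L$ are joined by a path in $\Omega$, then $K$ and $L$ belong to the same $K_r$-component.
\end{lemma}
\begin{proof}
We use induction on $v(G)$.

Suppose first that $G$ has no induced cycle of length at least $4$. Then its maximal cliques are the nodes of a tree in which the cliques containing any given vertex form a subtree~\cite{Gav}. Consider the path in this tree from a clique contain ing $K$ to a clique containing $L$. If consecutive cliques on this path always share at least $r-1$ vertices, we are done. Otherwise, cutting the tree at an exceptional edge gives a partition $V=S\cup X\cup Y$ with $|S|\le r-2$, $K\subset S\cup X$, $L\subset S\cup Y$, and no edge between $X$ and $Y$. The function $x(X)-x(Y)$ is positive at $u_K$ and negative at $u_L$, so it vanishes at some $x\in\Omega$. By the Cauchy--Schwarz inequality,
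\[
Q(x)\ge\sum_{v\in S}x_v^2+2x(X)x(Y)=\sum_{v\in S}x_v^2+x(X)^2+x(Y)^2\ge\frac1r,
\]
a contradiction.

Now let $v_1\ldots v_k$ be an induced cycle with $k\ge4$. Let $E$ be the plane spanned by the two vectors supported on the cycle whose entries at $v_i$ are $\cos(2\pi i/k)$ and $\sin(2\pi i/k)$. Every $z\in E$ satisfies
\[
z(V)=0\qquad\text{and}\qquad Q(z)=-2\cos(2\pi/k)\|z\|^2\le0.
\]
So $Q$ is concave on each translate of $E$.

We attach a $K_r$-component $\kappa(x)$ to each $x\in\Omega\cap\partial\Sigma$, namely the one to which a clique given by Fact~\ref{FACT:descent} belongs. The induction hypothesis for $G-v$ shows that $\kappa$ is well defined and locally constant on $\{x\in\Omega\colon x_v=0\}$. These finitely many sets are closed in $\Omega$, so $\kappa$ is locally constant on $\Omega\cap\partial\Sigma$.

Let $x\in\Omega$ have full support. Call a unit vector $z\in E$ \emph{good} for $x$ if the ray from $x$ in direction $z$ stays in $\Omega$ up to and including the point where it meets $\partial\Sigma$. The other directions are those that point to $\{x'\in(x+E)\cap\Sigma\colon Q(x')\ge1/r\}$, a compact convex set that does not contain $x$. Hence the good directions form a nonempty connected subset of the unit circle. The exit point depends continuously on $(x,z)$, so $\kappa$ takes the same value at the exit points of all good directions. Call this value $\kappa'(x)$. A direction that is good for $x$ is also good for all nearby points, so $\kappa'$ is locally constant.

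The clique $K$ omits some $v_i$. Take $x'\in\Omega$ close to $u_K$ with support $V\setminus\{v_i\}$, and move it slightly in a direction $z\in E$ with $z_{v_i}>0$. This gives a point $x_K$ of full support for which $-z$ is good, so $\kappa'(x_K)=\kappa(x')=\kappa(u_K)$. Define $x_L$ in the same way. The points $x_K$ and $x_L$ are joined by a path in $\Omega$, and since $\Omega$ is open in $\Sigma$, the path can be pushed off $\partial\Sigma$. Thus $\kappa'(x_K)=\kappa'(x_L)$, and so $\kappa(u_K)=\kappa(u_L)$.
\end{proof}

By Fact~\ref{FACT:descent} and Lemma~\ref{LEMMA:pass}, for each $x\in\Omega$ there are cliques $K$ such that $u_K$ is joined to $x$ in $\Omega$, and they all belong to one $K_r$-component. We call it the \textbf{dominant component} of $(G,x)$. Note that some $(r+1)$-clique belongs to it.

\subsection{Proof of Theorem~\ref{THM:second}}
\begin{proposition}\label{PROP:second}
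Let $\alpha\in[1/2,1)$ and let $x\in\Sigma$ satisfy $Q(x)<1-\pi_r(\alpha)$. Then $x\in\Omega$, and the dominant component $\C$ of $(G,x)$ satisfies $\nu(\C,x)>\alpha/r$.
\end{proposition}
\begin{proof}
Fact~\ref{FACT:pi} gives $x\in\Omega$. Put $t:=\alpha/r$, and take a counterexample $(G,x)$ with as few vertices as possible. Let $\Omega_0$ be the connected component of $\Omega$ containing $x$, and let
\[
\mathcal X:=\{z\in\Omega_0\colon Q(z)\le Q(x)\text{ and }\nu(\C,z)\le t\}.
\]
Every $z\in\mathcal X$ has full support. Indeed, if $z_v=0$, then the dominant component of $(G-v,z)$ is contained in $\C$, and we get a smaller counterexample. The set $\mathcal X$ is compact, so we may assume that $x$ minimizes $Q$ on it. Let $q:=Q(x)$, and let $K$ be a maximal clique given by Fact~\ref{FACT:descent}. Thus $|K|>r$ and $K$ belongs to $\C$. Call a cover $c$ of $\C$ \emph{cheap} if $\langle c,x\rangle\le t$. Cheap covers exist by Fact~\ref{FACT:LP}.

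\begin{claim}\label{CLAIM:layer}
There are $j\in[r]$ and an $(r-j)$-set $Z\subset K$ with $x(K\setminus Z)\le jt$.
\end{claim}
\begin{proof}
Take a cheap cover and list $K$ as $v_1,v_2,\ldots$ with costs $c_1\le c_2\le\cdots$. With $c_0:=0$,
\[
\sum_{i=1}^r(c_i-c_{i-1})\,x(K\setminus\{v_1,\ldots,v_{i-1}\})\le t\le t\sum_{i=1}^rc_i=\sum_{i=1}^r(c_i-c_{i-1})(r-i+1)t.
\]
So $j=r-i+1$ and $Z=\{v_1,\ldots,v_{i-1}\}$ work for some $i\in[r]$.
\end{proof}

Suppose that $K=V$. Since $rt<1$, we have $j<r$ and $q\ge(1-jt)^2/(r-j)$. If $j\ge2$, this gives $q\ge1-g_2(\alpha)$. If $j=1$, put $a:=(1-t)/(r-1)>t$ and take $b=a-t$ in~\eqref{equ:g1} to get
\[
1-g_1(\alpha)\le(r-2)a^2+4t(a-t)\le(r-1)a^2\le q.
\]
Both conclusions contradict $q<1-\pi_r(\alpha)$. Hence $Y:=V\setminus K$ is nonempty, and $G$ is not complete.

\begin{claim}\label{CLAIM:KKT}
Let $c$ be any cheap cover. Then distinct nonadjacent vertices $u,v$ satisfy $c_u\ne c_v$ and $\bar d_u\ne\bar d_v$. Moreover, $\langle c,x\rangle=t$, and there is $\lambda>0$ such that $\bar d_v=q-\lambda(c_v-t)$ for all $v$.
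\end{claim}
\begin{proof}
Suppose that $c_u\le c_v$ and $\bar d_u\le\bar d_v$. Moving the weight of $v$ continuously to $u$ increases neither $Q$ nor $\langle c,x\rangle$, and produces a point of $\mathcal X$ without full support. So $c_u\le c_v$ implies $\bar d_u>\bar d_v$, and the first assertion follows by symmetry.

The point $x$ is a local minimum of $Q(z)$ under the linear constraints $z(V)=1$ and $\langle c,z\rangle\le t$. Hence $\bar d=\mu\one_V-\lambda c$ for some $\mu\in\mathbb R$ and $\lambda\ge0$, where $\lambda=0$ unless $\langle c,x\rangle=t$. Since $\bar d$ is not constant, $\lambda>0$. Taking the inner product with $x$ gives $\mu=q+\lambda t$.
\end{proof}

\begin{claim}\label{CLAIM:unique}
Every vertex of $Y$ has at most $r-2$ neighbors in $K$, and $x(Y)<1/r$.
\end{claim}
\begin{proof}
Fix a cheap cover $c$ and consider the bilinear form
\[
B(z,z'):=z^{\mathsf T}Mz'-q\,z(V)z'(V).
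\]
By Claim~\ref{CLAIM:KKT}, $B(x,z)=-\lambda(\langle c,z\rangle-t\,z(V))$. We first show that
\begin{equation}\label{equ:psd}
B(x,z)=0\quad\Longrightarrow\quad B(z,z)\ge0.
\end{equation}
If $B(x,z)=0$, then $z':=z-z(V)x$ is orthogonal to $\one_V$ and to $c$. So $Q(z')\ge0$ by the local minimality of $x$. As $B(x,x)=0$, we have $B(z,z)=B(z',z')=Q(z')$, which proves~\eqref{equ:psd}.

Let $L$ be a maximal clique that belongs to $\C$. Then $|L|\ge r$, and averaging over its $r$-subsets gives $c(L)\ge|L|/r>t|L|$. So $B(x,\one_L)<0$. Since every vertex misses a vertex of $L$, this yields
\begin{equation}\label{equ:L}
1\le\bar d(L)<q|L|,\qquad\text{and hence}\qquad B(\one_L,\one_L)=|L|-q|L|^2<0.
\end{equation}

Suppose that $L\ne K$. Choose distinct nonadjacent vertices $u\in K$ and $v\in L$, and let $e:=\one_{\{u\}}-\one_{\{v\}}$. Then
\[
B(e,e)=0,\qquad B(e,\one_K)\le0\le B(e,\one_L),\qquad\beta:=B(x,e)=\bar d_u-\bar d_v\ne0.
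\]
Let $z_K$ and $z_L$ be the positive multiples of $\one_K$ and $\one_L$ with $B(x,z_K)=B(x,z_L)=-1$. By~\eqref{equ:psd}, the function $z\mapsto B(z,z)$ is convex on the segment between them, so by~\eqref{equ:L} it is negative on this segment. Some point $z$ of the segment satisfies $B(e,z)=0$. But then $B(x,e+\beta z)=0$ and $B(e+\beta z,e+\beta z)=\beta^2B(z,z)<0$, contradicting~\eqref{equ:psd}.

So $K$ is the only maximal clique that belongs to $\C$, which implies the first assertion. Together with~\eqref{equ:L}, it gives $1+(|K|-r+1)x(Y)\le\bar d(K)<|K|/r$. Hence $x(Y)<1/r$.
\end{proof}

By Claim~\ref{CLAIM:unique}, $\C$ consists of the $r$-subsets of $K$. So $\one_{K\setminus Z}/j$ is a cheap cover. Claim~\ref{CLAIM:KKT}, applied to this cover, shows that $x(K\setminus Z)=jt$ and that all edges between $Y$ and $Z$ are present. Therefore $j\ge2$, and each vertex of $Y$ has at most $j-2$ neighbors in $K\setminus Z$. Let $b:=x(Y)$, and let $Z'$ consist of $j-2$ heaviest vertices of $K\setminus Z$. Then
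\[
q\ge\sum_{v\in Z\cup Z'}x_v^2+2b\big(jt-x(Z')\big)\ge\sum_{v\in Z}x_v^2+2jtb-(j-2)b^2.
\]
If $j=r$, then $b=1-\alpha<1/r$ and $q\ge2b-rb^2=1-g_3(\alpha)$. If $j<r$, then
\[
q\ge f(b):=\frac{(1-jt-b)^2}{r-j}+2jtb-(j-2)b^2.
\]
For $j=2$, we have $f(b)\ge1-g_1(\alpha)$ by~\eqref{equ:g1}. For $3\le j<r$, the function $f$ is concave, $f(0)\ge1-g_2(\alpha)$, and
\[
f\left(\frac1r\right)\ge\frac2r\left(1-jt-\frac1r\right)-\frac{r-j}{r^2}+\frac{2jt}{r}-\frac{j-2}{r^2}=\frac1r.
\]
Since $0\le b<1/r$, in all cases we obtain $q\ge1-\pi_r(\alpha)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:second}]
Choose $\gamma\in(0,1)$ so that $\pi_r$ varies by less than $\varepsilon/2$ on every interval of length $\gamma$. The assumption on $G$ forces $\pi_r(\alpha)+\varepsilon\le1=\pi_r(1)$, so $\alpha+\gamma<1$. Lemma~\ref{LEMMA:embed}, applied with $\varepsilon/2$, gives $(R,x)$ with $Q(x)<1-\pi_r(\alpha+\gamma)$. By Proposition~\ref{PROP:second}, the dominant component $\C$ of $(R,x)$ satisfies $\nu(\C,x)>(\alpha+\gamma)/r$. Now apply Lemma~\ref{LEMMA:embed}(b).
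\end{proof}

\section{Proofs for theorems in the first interval}\label{SEC:first}
Below density $1-1/r$ there is no dominant component, and we must deal with one constraint for each $K_r$-component. As in the proof of the Clique Density Theorem~\cite{Rei}, we study the Lagrange multipliers at a worst counterexample. We bound each multiplier separately, and then we bound their sum by showing that each component uses a definite share of a fractional partition into cliques.

\subsection{Preparations}
The first lemma is a fractional form of the Hajnal--Szemer\'edi Theorem.

\begin{lemma}\label{LEMMA:partition}
Let $D>0$, and let $x$ be a weighting with $(r-1)D\le x(V)\le rD$ and $\bar d_v\le D$ for all $v$. Then $x=\sum_L\theta_L\one_L$ with $\theta_L\ge0$ and $\sum_L\theta_L=D$, where $L$ runs over the cliques of size $r-1$ or $r$.
\end{lemma}
\begin{proof}
Add a vertex of weight $rD-x(V)$ that is adjacent to all others. The total weight is now $rD$, and each vertex still misses weight at most $D$. Let $c$ be a cover of the family of all $r$-cliques. For $i=1,\ldots,r$, let $v_i$ be a cheapest vertex in the common neighborhood of $v_1,\ldots,v_{i-1}$, which has weight at least $(r-i+1)D$. The costs $c_i$ of these vertices are nondecreasing. With $c_0:=0$, we get
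\[
\langle c,x\rangle\ge\sum_{i=1}^r(c_i-c_{i-1})(r-i+1)D=D\sum_{i=1}^rc_i\ge D.
\]
By duality there is a fractional tiling by $r$-cliques of total size $D$, and it uses all the weight. Now delete the added vertex.
\end{proof}

The second lemma says that cliques from different components miss each other often.

\begin{lemma}\label{LEMMA:apart}
Let $K$ be a clique of size $r-1+g$, where $g\ge1$. Let $L$ be a clique of size $r-1$ or $r$ that does not belong to the same $K_r$-component as $K$. Then
\[
\bar e(K,L)\ge|L|+g(|L|-r+2).
\]
\end{lemma}
\begin{proof}
Let $|L|=r-1$, and suppose that $\bar e(K,L)\le|K|-1$. List $L$ as $v_1,\ldots,v_{r-1}$ so that the numbers $m_i:=\bar e(K,\{v_i\})$ are nondecreasing. Let $A_i$ be the clique formed by $v_1,\ldots,v_i$ and their common neighbors in $K$, so that $A_0=K$. Then
\[
|A_i|\ge|K|+\sum_{l\le i}(1-m_l).
\]
The right-hand side is concave in $i$ and is at least $r$ for $i=0$ and $i=r-1$. So $|A_i|\ge r$ for all $i$. As $A_i\setminus\{v_i\}\subset A_{i-1}$, all the $A_i$ belong to the same $K_r$-component. But $L\subset A_{r-1}$, a contradiction.

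Now let $|L|=r$, and let $K'$ consist of the $r-1$ vertices of $K$ that miss the fewest vertices of $L$. The first case, applied to the pair $(L,K')$, gives $\bar e(K',L)\ge r$. So some vertex of $K'$, and therefore every vertex of $K\setminus K'$, misses at least two vertices of $L$. Hence $\bar e(K,L)\ge r+2g$.
\end{proof}

It will be convenient to fix $p$ and let the total weight $\sigma$ vary. For $\sigma\ge rp>0$, let $k$ be the integer with $(r-1)(k-1)+1<\sigma/p\le(r-1)k+1$, and put
\begin{equation}\label{equ:h}
D_0:=\min\left\{kp,\frac{\sigma-kp}{r-2}\right\},\qquad h(\sigma):=D_0\sigma-kp\big(p-\sigma+(r-1)D_0\big).
\end{equation}
Explicitly, $h(\sigma)$ equals $\frac{(\sigma-kp)^2}{r-2}+k(k-1)p^2$ for $\sigma\le(r-1)kp$, and equals $2kp\sigma-k((r-1)k+1)p^2$ otherwise. The following properties can be read off from these formulas.

\begin{fact}\label{FACT:h}
The function $h$ is continuously differentiable, with $h'(\sigma)=2D_0$ and $h(rp)=rp^2$. If $p=2\alpha/r$ with $0<\alpha\le1/2$, then $h(1)=1-g_1(\alpha)$. For $\sigma>rp$ we have $k\ge2$ and
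\[
p\le D_0\le kp,\qquad(r-1)D_0\le\sigma,\qquad\sigma-(r-2)D_0\ge2p,\qquad h(\sigma)\le\frac{\sigma^2}{r-1}.
\]
\end{fact}

\subsection{Proof of Theorem~\ref{THM:first}}
\begin{proposition}\label{PROP:first}
Let $t>0$ and $p:=2t$. Let $x$ be a weighting of a graph $G$ such that $x(V)\ge rp$ and $\nu(\C,x)\le t$ for every $K_r$-component $\C$. Then $Q(x)\ge h(x(V))$.
\end{proposition}
\begin{proof}
Take a counterexample with as few vertices as possible, and let $\mathcal X$ be the closed set of all weightings of $G$ that satisfy the hypotheses. Choose $\eta>0$ so that
\[
\Psi(z):=h(z(V))-Q(z)-\eta\,z(V)^2
\]
is positive somewhere on $\mathcal X$. For $z\in\mathcal X$, the vertices of weight more than $t$ span no $K_r$. By Fact~\ref{FACT:descent}, it follows that $Q(z)\ge(z(V)-t|V|)^2/(r-1)$ whenever $z(V)\ge t|V|$. Hence $\Psi(z)\to-\infty$ as $z(V)\to\infty$, and we may assume that $x$ maximizes $\Psi$ on $\mathcal X$.

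By the minimality of $G$, the weighting $x$ has full support. Let $\sigma:=x(V)$. If $\sigma=rp$, then Proposition~\ref{PROP:second}, applied to $x/\sigma$ with $\alpha=1/2$, gives $Q(x)\ge\sigma^2/r=h(\sigma)$. This contradicts $\Psi(x)>0$, so $\sigma>rp$. Let $k$ and $D_0$ be as in~\eqref{equ:h}, and put
\[
D:=D_0-\eta\sigma\qquad\text{and}\qquad y:=\sigma-(r-1)D.
\]
By Fact~\ref{FACT:h},
\begin{equation}\label{equ:Dy}
y>0,\qquad D\le kp,\qquad D+y>2p.
\end{equation}

Let $\C_1,\ldots,\C_m$ be the $K_r$-components of $G$, and let $c^i$ be an optimal cover of $\C_i$. Then $x$ is a local maximum of $\Psi(z)$ under the linear constraints $\langle c^i,z\rangle\le t$. The gradient of $\Psi$ at $x$ is $2(D\one_V-\bar d)$. So there are $\lambda_1,\ldots,\lambda_m\ge0$, with $\lambda_i=0$ unless $\langle c^i,x\rangle=t$, such that
\begin{equation}\label{equ:KKT}
\bar d=D\one_V-\sum_{i=1}^m\lambda_ic^i,\qquad\text{and hence}\qquad Q(x)=D\sigma-t\sum_{i=1}^m\lambda_i.
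\end{equation}
In particular, $0<\bar d_v\le D$ for all $v$. Since $y>0$, any $r-1$ or fewer vertices have a common neighbor. Thus $m\ge1$, and every $(r-1)$-clique belongs to some $\C_i$.

Let $\gamma_i:=\max_vc^i_v$. The first claim concerns a single component.

\begin{claim}\label{CLAIM:types}
Each $i\in[m]$ satisfies at least one of the following.
\begin{enumerate}[label=(\Roman*)]
\item $\gamma_i\ge1$ and $2y\le p$.
\item $\gamma_i\ge1/2$ and $\lambda_i\le2(p-y)$.
\end{enumerate}
\end{claim}
\begin{proof}
We omit the index $i$. Let $P:=\{v\colon c_v>0\}$. Among the cliques with positive weight in an optimal fractional tiling of $\C$, choose $T$ with $j:=|T\cap P|$ as large as possible. Fact~\ref{FACT:LP} gives $c(T)=1$ and $x(P)\le jt$. Let $S:=T\setminus P$, and let $N$ be the common neighborhood of $S$, with $N=V$ if $S=\emptyset$. Then
\begin{equation}\label{equ:N}
x(N)\ge\sigma-(r-j)D=(j-1)D+y.
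\end{equation}
If $j=1$, then every vertex of $N$ forms a member of $\C$ with $S$, and so has cost at least $1$. Thus $y\le x(N)\le t$, and (I) holds.

Let $j\ge2$. Every vertex of $N\setminus P$ misses at least two vertices of $T\cap P$. Otherwise it could replace one of them, giving a member of $\C$ of cost less than $1$. So by~\eqref{equ:KKT},
\[
2\big(x(N)-x(P)\big)\le\bar d(T\cap P)\le jD-\lambda.
\]
Together with~\eqref{equ:N} and $x(P)\le jt$, this yields
\begin{equation}\label{equ:type}
(j-2)D+2y+\lambda\le jp.
\end{equation}
For $j\ge4$ this is impossible, because Fact~\ref{FACT:h} gives
\[
(j-2)D+2y=2\sigma-(2r-j)D>2\big(\sigma-(r-2)D_0\big)+(j-4)D_0\ge jp.
\]
For $j=2$, \eqref{equ:type} says that $\lambda\le2(p-y)$. For $j=3$, \eqref{equ:Dy} and~\eqref{equ:type} give the stronger bound $0\le\lambda\le p-y$.

It remains to exclude $\gamma<1/2$. In that case $j=3$, since $c(T)=1$. Extend $T$ to a maximal clique $K$, and let $K':=K\setminus S$. Every vertex of $N$ misses a vertex of $K'$. A vertex of $N\setminus P$ has at most one neighbor in $K'$, since together with two such neighbors and $S$ it would form a member of $\C$ of cost at most $2\gamma<1$. Therefore
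\[
|K'|D\ge\bar d(K')\ge x(N)+(|K'|-2)\,x(N\setminus P).
\]
As $|K'|\ge3$ and $x(N)\ge2D+y$, we get $x(N\setminus P)\le D$. Hence $x(P)\ge D+y>4t$, contradicting $x(P)\le3t$.
\end{proof}

Both alternatives give $y\le p$. Hence $D=(\sigma-y)/(r-1)\ge p\ge y$, and so $(r-1)D\le\sigma\le rD$. The second claim ties the components together.

\begin{claim}\label{CLAIM:shares}
We have $\sum_{i=1}^m(y+\lambda_i\gamma_i)\le D+y$.
\end{claim}
\begin{proof}
Write $x=\sum_L\theta_L\one_L$ as in Lemma~\ref{LEMMA:partition}. Each $L$ belongs to exactly one $K_r$-component. Let $s_i$ be the sum of $\theta_L(|L|-r+2)$ over all $L$ that belong to $\C_i$. Then
\[
\sum_{i=1}^ms_i=\sigma-(r-2)D=D+y,
\]
so it is enough to show that $s_i\ge y+\lambda_i\gamma_i$ for each $i$.

Let $v$ be a vertex with $c^i_v=\gamma_i$. Since $x_v>0$, Fact~\ref{FACT:LP} gives $T\in\C_i$ with $v\in T$ and $c^i(T)=1$. Extend $T$ to a maximal clique $K$, say of size $r-1+g$. Every vertex of $K\setminus T$ can replace $v$ in $T$, so its cost under $c^i$ is at least $\gamma_i$. Thus $c^i(K)\ge g\gamma_i$, and~\eqref{equ:KKT} gives
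\[
\bar d(K)\le(r-1+g)D-g\lambda_i\gamma_i.
\]
On the other hand, $\bar e(K,L)\ge|L|$ for every $L$, because $K$ is maximal. Using Lemma~\ref{LEMMA:apart} for those $L$ that do not belong to $\C_i$, we get
\[
\bar d(K)=\sum_L\theta_L\,\bar e(K,L)\ge\sigma+g(D+y-s_i).
\]
Since $\sigma\ge(r-1)D$, the two bounds imply $s_i\ge y+\lambda_i\gamma_i$.
\end{proof}

\begin{claim}\label{CLAIM:sum}
We have $\sum_{i=1}^m\lambda_i\le2k(p-y)$.
\end{claim}
\begin{proof}
By Claim~\ref{CLAIM:shares} and~\eqref{equ:Dy}, $\sum_i\lambda_i\gamma_i\le kp-(m-1)y$. If $m\ge k+1$, then we are done, as $\gamma_i\ge1/2$ for all $i$.

So let $m\le k$. If all indices satisfy (II), the claim is immediate. Otherwise $2y\le p$, and at most $m-1$ indices satisfy (II). For these we have $\lambda_i(1-\gamma_i)\le p-y$, and for the others $\lambda_i(1-\gamma_i)\le0$. Therefore
\[
\sum_i\lambda_i\le kp-(m-1)y+(m-1)(p-y)\le kp+k(p-2y)=2k(p-y).\qedhere
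\]
\end{proof}

Combining~\eqref{equ:KKT}, Claim~\ref{CLAIM:sum} and~\eqref{equ:h}, we obtain
\[
Q(x)\ge D\sigma-kp\big(p-\sigma+(r-1)D\big)=h(\sigma)-\eta\sigma\big(\sigma-(r-1)kp\big)>h(\sigma)-\eta\sigma^2.
\]
This contradicts $\Psi(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:first}]
Choose $\gamma$ and $(R,x)$ as in the proof of Theorem~\ref{THM:second}, so that $\alpha':=\alpha+\gamma<1$ and $Q(x)<1-\pi_r(\alpha')$. Some $K_r$-component $\C$ of $R$ satisfies $\nu(\C,x)>\alpha'/r$. This follows from Proposition~\ref{PROP:first} with $t=\alpha'/r$ if $\alpha'\le1/2$, and from Proposition~\ref{PROP:second} otherwise. Now apply Lemma~\ref{LEMMA:embed}(a).
\end{proof}

\subsection{Proofs of Theorem~\ref{THM:main} and Corollary~\ref{CORO:cycle}}\label{SUBSEC:deduce}
\begin{proof}[Proof of Theorem~\ref{THM:main}]
The lower bound is Proposition~\ref{PROP:lower}. The graph $P_\ell^{r-1}$ is a $(2r,r)$-graph with a proper $r$-coloring whose classes have size at most $\lceil\ell/r\rceil$. If $r\lceil\ell/r\rceil\le n/2$, apply Theorem~\ref{THM:first} with $\alpha=r\lceil\ell/r\rceil/n$. Otherwise apply Theorem~\ref{THM:second} with $\alpha=\max\{\ell/n,1/2\}$. In both cases $|\alpha-\ell/n|\le r/n$, so the upper bound follows from the uniform continuity of $\pi_r$.
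\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORO:cycle}]
Listing the vertices of the cycle as $v_0,v_1,v_{-1},v_2,v_{-2},\ldots$ shows that $C_\ell^{r-1}$ is a $(2r,2r)$-graph. It contains $P_\ell^{r-1}$, so the lower bound in Proposition~\ref{PROP:lower} applies to it. If $r\mid\ell$, it has a proper $r$-coloring with equal classes, and the upper bound follows as above.

If $r\nmid\ell$, then $C_\ell^{r-1}$ is not $r$-colorable, so it is not contained in $T(n,r)$. As $\ell\ge r^2$, we can cut the cycle, starting at $v_0$, into fewer than $r$ arcs with $r+1$ vertices, followed by arcs with $r$ vertices. Color each arc of the first kind with $0,1,\ldots,r$ and each arc of the second kind with $1,\ldots,r$. This coloring is proper, and it uses $0$ only on the first $2r^2$ vertices of the list. Now apply Theorem~\ref{THM:second} with $\alpha=\max\{\ell/n,1/2\}$.
\end{proof}

\section{Concluding remarks}
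The graph $G_2$ does not even contain $\lfloor\ell/r\rfloor$ disjoint copies of $K_r$. So wherever $\pi_r=g_2$, linking the cliques of a tiling into the power of a path requires no additional density. For $r=3$, a comparison with~\cite{ABHP} shows that this happens on $[3/4,\alpha_0]$, and that the two thresholds differ for all other $\alpha\in(0,1)$.

Our results are asymptotic, and for $\ell=o(n)$ they give only the leading term $(1-\frac1{r-1})n^2/2$. The exact question remains open.

\begin{problem}
Determine $\ex(n,P_\ell^{r-1})$ for large $n$ and all $\ell\le n$. Is it always equal to $\pi_r(\ell/n)n^2/2+O(n)$?
\end{problem}

Theorem~\ref{THM:second} and the remarks after Corollary~\ref{CORO:half} show that, for $\alpha>1/r$, the density that forces all $r$-colorable graphs with $\alpha n$ vertices, bounded degree and sublinear bandwidth is $\max\{1-1/r,\pi_r(\alpha)\}$. For smaller $\alpha$, Theorem~\ref{THM:first} settles the question for graphs with balanced colorings. The difficulty in general comes from $K_r$-components to which no $(r+1)$-clique belongs, since there the color classes need not be interchangeable.

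\begin{problem}
Let $r\ge3$ and $0<\alpha<1/r$. Which edge density forces every $r$-colorable graph with $\alpha n$ vertices, bounded degree and sublinear bandwidth?
\end{problem}

\end{document}
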